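\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage{mathtools,amssymb}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\QB}{\mathbb{Q}}
\newcommand{\ZB}{\mathbb{Z}}
\newcommand{\FM}{\mathbb{F}}
\newcommand{\Zp}{\ZB_{(p)}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\JW}{\mathrm{JW}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title{$p$-Jones-Wenzl idempotents via roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
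We give a short proof of the theorem of Burrull, Libedinsky and Sentinelli
that the rational $p$-Jones-Wenzl projector is an idempotent with no $p$ in
its denominators. The proof consists in checking that the $q$-analogue of the
projector has no pole when $q^2$ is a complex root of unity of $p$-power order.
By taking two partial traces we also prove that the reduction modulo $p$ is
primitive, so that it gives the top tilting module of $\mathrm{SL}_2$ and the
indecomposable object of the $\tilde A_1$-Hecke category. No character formula
is used, and all primes are treated alike.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{From characters to projectors}
The $p$-Jones-Wenzl projectors of Burrull, Libedinsky and Sentinelli
\cite{BLS} have become a basic tool in the modular representation theory of
$\mathrm{SL}_2$ (see for instance \cite{TW}). Each of them is an explicit sum of
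elements of the rational Temperley-Lieb algebra. The summands usually have $p$
in their denominators. The main theorem of \cite{BLS} says that the sum does not.

The original proof starts from the $p$-canonical basis of type $\tilde A_1$,
which is known from the tilting characters of $\mathrm{SL}_2$ \cite{Don,EH}.
An idempotent of the Hecke category is lifted from $\FM_p$ to $\ZB_p$ and then
recognised by its character. The base case is Webster's criterion for the
existence of Jones-Wenzl projectors \cite[Appendix]{EL}. Sutton, Tubbenhauer,
Wedrich and Zhu \cite{STWZ} and Martin and Spencer \cite{MS} extended the theorem
to all loop values without the Hecke category. The former use the tilting
characters directly, and the latter use the decomposition numbers of the modular
Temperley-Lieb algebra. As the introduction of \cite{STWZ} points out, all three
proofs need such numerical data as input. For $p>2$, Orme\~no Bast\'ias and
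Ryom-Hansen \cite{OR} construct the projectors in another way, through a
substantial calculation in the integral KLR algebra.

\subsection{From roots of unity to projectors}
Our proof needs none of this theory. Replace the integers in the formula by
quantum integers. The denominators become products of cyclotomic polynomials
$\Phi_\ell(q^2)$, and $p$ divides $\Phi_\ell(1)$ only when $\ell$ is a power of
$p$. So it is enough to exclude poles at these roots of unity. This is a
question in characteristic zero, and it can be answered for one $\ell$ at a time.

For the projector on $n$ strands there are two cases. If $\ell$ divides $n+1$,
none of the summands has a pole. If it does not, the projector is the preceding
one in the recursion multiplied by a central idempotent, and Lagrange
interpolation shows that this central idempotent has no pole.

Sections \ref{paths} and \ref{roots} contain the whole argument. They assume only
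the classical facts of Section \ref{jw} and the Kauffman bracket. In Section
\ref{indec} we prove that the projectors are primitive modulo $p$. The tilting
characters then come out as a consequence.

\subsection{Perspectives}
We mention two directions that are not pursued here.
\begin{enumerate}
\item In excluding poles, we use about the powers of $p$ only that each one
divides the next. The method should therefore apply to the mixed projectors of
\cite{MS,STWZ}.
\item Lemma \ref{cyclo} is not special to $\mathrm{SL}_2$. One could try to use
it to test candidate projectors in higher rank, where the characters are unknown.
\end{enumerate}

\subsection{Acknowledgements}
Our main debt is to Goodman and Wenzl \cite{GW93,GW03}, who studied the sums of
path idempotents that can be evaluated at one complex root of unity. Lemmas
\ref{central} and \ref{critical} are in substance theirs, and are reproved here.
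The path idempotents go back to Wenzl. For their diagrammatic form see
\cite{CH,OR}; their relation with the summands of the $p$-Jones-Wenzl projector
appears in \cite{OR}. The central element of Lemma \ref{loop} is classical
\cite{KL,Lic}, and is used to separate blocks in \cite{RS}. Testing integrality
one prime divisor at a time is a familiar device for Hecke algebras (see
\cite{Chl}). What we believe to be new is the deduction of Theorem \ref{main} from
all the $p$-power roots of unity taken together, and the trace argument of Lemma
\ref{congruent}.

\section{Definition of the \texorpdfstring{$p$}{p}-Jones-Wenzl idempotents}

\subsection{The generic Temperley-Lieb category}
Let $q$ be an indeterminate and $[k]=(q^k-q^{-k})/(q-q^{-1})$. For $i,j\ge0$, let
$\Hom(i,j)$ be the $\QB(q)$-vector space whose basis is the set of crossingless
matchings with $i$ lower and $j$ upper endpoints. Composition is stacking, with
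each closed loop replaced by $-[2]$, and $\otimes$ is juxtaposition. Put
$TL_n=\Hom(n,n)$. The \emph{coefficients} of a morphism are always taken in the
basis of matchings.

We write $1_n$ for the identity of $TL_n$ and $\ol g$ for $g$ turned upside down.
Let $\cap_m\in\Hom(2m,0)$ consist of $m$ nested caps, let $\cup_m=\ol{\cap_m}$,
and let $e_i=1_{i-1}\otimes\cup_1\cap_1\otimes1_{n-i-1}\in TL_n$. The partial
trace $\tr\colon TL_{n+1}\to TL_n$ closes up the rightmost strand.

Let $R\subset\QB(q)$ be the subring generated by $q^{\pm1}$ and the $1/[k]$ with
$k\ge1$. Setting $q=1$ defines a ring homomorphism $R\to\QB$. An element of
$TL_n$ with coefficients in $R$ thus specialises to the algebra $TL_n(2)$ over
$\QB$ in which a loop is $-2$. Over another ring $\Bbbk$ we denote that algebra
by $TL_n(2)_\Bbbk$.

\subsection{Jones-Wenzl projectors}\label{jw}
We recall some standard facts \cite{Wen,KL,Lic}. Put $\JW_0=1_0$, $\JW_1=1_1$ and
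\begin{equation}\label{wenzl}
\JW_{i+1}=\JW_i\otimes1_1+\frac{[i]}{[i+1]}\,
(\JW_i\otimes1_1)\,e_i\,(\JW_i\otimes1_1).
\end{equation}
Then $\JW_n=\ol{\JW_n}$ is an idempotent in which $1_n$ has coefficient $1$, and
it is killed by any cap above it or cup below it. It follows that $\JW_n$
\emph{absorbs} $\JW_i\otimes1_{n-i}$ on either side, and that
\begin{equation}\label{schur}
\JW_j\Hom(i,j)\,\JW_i=
\begin{cases}\QB(q)\,\JW_i&\text{if }i=j,\\ 0&\text{if }i\ne j.\end{cases}
\end{equation}
The same holds over $\QB$ at $q=1$.

\subsection{The \texorpdfstring{$p$}{p}-Jones-Wenzl projectors}\label{pjw}
Fix a prime $p$. For $n\ge0$ write
\[
n+1=m_0+m_1+\dots+m_r,
\]
where $m_0>\dots>m_r$ are the non-zero terms $a_ip^i$ of the base $p$ expansion.
Each term exceeds the sum of the later ones. Hence the $2^r$ numbers
$m_0\pm m_1\pm\dots\pm m_r$ are positive and distinct. They form the set
$\supp_p(n)$, and we put $I_n=\{x-1\mid x\in\supp_p(n)\}$. As in \cite{BLS}, $n$
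is a \emph{$p$-Adam} if $r=0$. Otherwise its \emph{father} is $f[n]=n-m_r$.

\begin{defn}[\cite{BLS}]\label{def}
Define $\lambda_n^i\in R$ and $p_n^i\in\Hom(n,i)$ for $i\in I_n$ as follows. For
a $p$-Adam, $\lambda_n^n=1$ and $p_n^n=1_n$. Otherwise let $f=f[n]$ and $m=n-f$,
and for $i\in I_f$ set
\begin{align*}
p_n^{i+m}&=(\JW_i\,p_f^i)\otimes1_m,&
\lambda_n^{i+m}&=\lambda_f^i,\\
p_n^{i-m}&=(1_{i-m}\otimes\cap_m)\bigl((\JW_i\,p_f^i)\otimes1_m\bigr),&
\lambda_n^{i-m}&=(-1)^m\frac{[i+1-m]}{[i+1]}\,\lambda_f^i.
\end{align*}
The element
\[
P_n=\sum_{i\in I_n}\lambda_n^i\;\ol{p_n^i}\;\JW_i\;p_n^i\ \in TL_n
\]
has coefficients in $R$. Its value at $q=1$ is the \emph{rational
$p$-Jones-Wenzl projector} ${}^p\JW_n^{\QB}\in TL_n(2)$.
\end{defn}

Let $\Zp$ be the ring of rational numbers with denominator prime to $p$. Here is
the main theorem of \cite{BLS}.

\begin{thm}\label{main}
For every prime $p$ and every $n\ge0$, the element ${}^p\JW_n^{\QB}$ is an
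idempotent and all its coefficients lie in $\Zp$.
\end{thm}

Its reduction modulo $p$ is the \emph{$p$-Jones-Wenzl projector}
${}^p\JW_n\in TL_n(2)_{\FM_p}$. The next theorem identifies its image, as we
explain in Section \ref{dictionary}.

\begin{thm}\label{primitive}
The coefficient of $1_n$ in ${}^p\JW_n$ is $1$. For every field $\Bbbk$ of
characteristic $p$, the algebra ${}^p\JW_n\,TL_n(2)_\Bbbk\,{}^p\JW_n$ is local.
\end{thm}

\begin{exa}
For $p=2$ and $n=5$ we have $6=4+2$, so
\[
P_5=\JW_5+\frac{[2]}{[4]}\,
(\JW_3\otimes1_2)(1_1\otimes\cup_2\cap_2)(\JW_3\otimes1_2).
\]
The coefficient of $1_1\otimes\cup_2\cap_2$ is
\[
\frac{[2][3]}{[4][5]}+\frac{[2]}{[4]}=\frac{[2]^2}{[5]},
\qquad\text{which at $q=1$ reads}\qquad \frac3{10}+\frac12=\frac45.
\]
When $q^2$ has order $2$, neither summand has a pole. When $q^2$ has order $4$,
both do, and the poles cancel. These are the two cases of the proof.
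\end{exa}

\section{Some properties of path idempotents}\label{paths}

\subsection{Paths}
A \emph{path} of length $n$ is a sequence $t=(t_0,\dots,t_n)$ of positive
integers with $t_0=1$ and $t_k-t_{k-1}=\pm1$. Suppose that $t$ ends at $x=t_n$.
We write $t^{+m}$ for $t$ followed by $m$ steps up and, if $m<x$, we write
$t^{-m}$ for $t$ followed by $m$ steps down.

Define $d_t\in\Hom(n,x-1)$ and $\lambda_t\in R$ by $d_{(1)}=1_0$,
$\lambda_{(1)}=1$ and the case $m=1$ of the formulas
\begin{equation}\label{run}
\begin{aligned}
d_{t^{+m}}&=\JW_{x+m-1}\,(d_t\otimes1_m),&
\lambda_{t^{+m}}&=\lambda_t,\\
d_{t^{-m}}&=(1_{x-m-1}\otimes\cap_m)(d_t\otimes1_m),&\qquad
\lambda_{t^{-m}}&=(-1)^m\frac{[x-m]}{[x]}\,\lambda_t.
\end{aligned}
\end{equation}
These formulas then hold for all $m$, because the projectors absorb one another,
the caps nest and the fractions telescope. Absorption also gives
$\JW_{x-1}d_t=d_t$, by induction on the length. Put
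\[
E_t=\lambda_t\,\ol{d_t}\,d_t\in TL_n,
\qquad
z^n_x=\sum_{t_n=x}E_t,
\]
where the sum is over the paths of length $n$ ending at $x$. We agree that
$E_{t^{-m}}=0$ if $m\ge x$. For the path that only goes up, $E_t=d_t=\JW_n$.

Say that an element of $TL_n$ has \emph{type $y$} if it is a sum of morphisms
that factor through $\JW_{y-1}$. Thus $E_t$ has type $t_n$.

\begin{lem}\label{basic}
The following statements hold.
\begin{enumerate}
\item $E_t\otimes1_m$ is the sum of the $E_u$ over the paths $u$ that extend $t$
by $m$ steps.
\item If $g$ has type $y$, then $z^n_xg$ and $gz^n_x$ equal $g$ for $x=y$ and
vanish for $x\ne y$. The $z^n_x$ are orthogonal central idempotents of $TL_n$.
\item $E_t=\prod_{k=0}^n(z^k_{t_k}\otimes1_{n-k})$. The $E_t$, for $t$ of length
$n$, are orthogonal idempotents.
\end{enumerate}
\end{lem}

\begin{proof}
(1) It is enough to treat $m=1$. Let $t$ end at $x$. The claim is clear if $x=1$.
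Otherwise take \eqref{wenzl} with $i=x-1$, and multiply by
$\lambda_t\ol{d_t}\otimes1_1$ on the left and by $d_t\otimes1_1$ on the right.
The result is $E_{t^{+1}}=E_t\otimes1_1-E_{t^{-1}}$.

(2) By (1) we have $\sum_xz^n_x=1_n$, and by \eqref{schur} elements of different
types have product zero. This proves the first assertion, and so the $z^n_x$ are
orthogonal idempotents. For $h\in TL_n$ both $z^n_xh$ and $hz^n_x$ have type $x$,
whence $z^n_xh=z^n_xhz^n_x=hz^n_x$.

(3) If $u$ extends $t$ by one step and ends at $y$, then
$E_u=z^{n+1}_y(E_t\otimes1_1)$ by (1) and (2). This gives the product formula. Its
factors are commuting idempotents by (2). If two paths differ at time $k$, their
$k$-th factors are orthogonal.
\end{proof}

\subsection{The projector as a sum over paths}
Let $\PC_n$ be the set of the $2^r$ paths that make a run of $m_0-1$ steps up,
followed by runs of lengths $m_1,\dots,m_r$, each run going straight up or
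straight down. Exactly one of them ends at each point of $\supp_p(n)$.

\begin{prop}\label{sum}
We have $P_n=\sum_{t\in\PC_n}E_t$. In particular $P_n$ is an idempotent.
\end{prop}

\begin{proof}
Compare Definition \ref{def} with \eqref{run}. By induction on $r$, the path
$t\in\PC_n$ ending at $i+1$ has $d_t=\JW_i\,p_n^i$ and $\lambda_t=\lambda_n^i$.
Now use Lemma \ref{basic}(3).
\end{proof}

The straight runs can be singled out by a congruence. For $L\ge1$ put
\[
\Pi_{n,L}=\sum_{y\,\equiv\,\pm(n+1)\ (\mathrm{mod}\ 2L)}z^n_y.
\]

\begin{lem}\label{straight}
Let $t$ be a path of length $f$ ending at $x$. Suppose that $L\mid x$, that
$x\equiv f+1\pmod{2L}$ and that $1\le m\le L$. Then
\[
\Pi_{f+m,L}\,(E_t\otimes1_m)=E_{t^{+m}}+E_{t^{-m}}.
\]
\end{lem}

\begin{proof}
Modulo $2L$ we have $\pm(f+m+1)\equiv x\pm m$. An extension of $t$ by $m$ steps,
$j$ of them down, ends at $x+m-2j$. This is congruent to $x+m$ or $x-m$ exactly
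when $L$ divides $j$ or $m-j$. Since $0\le j\le m\le L$, that means $j=0$ or $j=m$.
Now apply Lemma \ref{basic}(1) and (2).
\end{proof}

\section{Roots of unity}\label{roots}

\subsection{A central element}
Put $c_x=q^x+q^{-x}$. We include a proof of the following classical fact.

\begin{lem}\label{loop}
The element $Z_n=\sum_xc_xz^n_x$ has coefficients in $\ZB[q^{\pm1}]$.
\end{lem}

\begin{proof}
Resolve crossings by the Kauffman bracket, $\sigma_i=q^{1/2}+q^{-1/2}e_i$. Let
$M_n=\sigma_n\cdots\sigma_1\sigma_1\cdots\sigma_n\in TL_{n+1}$ and
$O_n=\tr(M_n)$. Both have coefficients in $\ZB[q^{\pm1}]$. We show that $Z_n=-O_n$.

Expanding the two outer crossings of $M_n$ gives
\[
O_n=(1-q^2)M_{n-1}+q^{-1}\,O_{n-1}\otimes1_1,\qquad O_0=-c_1.
\]
The identity has coefficient $q^{n-1}$ in $M_{n-1}$, so by induction it has
coefficient $-c_{n+1}$ in $O_n$. Hence $O_{x-1}\JW_{x-1}=-c_x\JW_{x-1}$. Now $O_n$
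is a loop encircling $n$ vertical strands, and such a loop slides past caps and
cups. So for $t$ ending at $x$ we get
$O_nE_t=\lambda_t\,\ol{d_t}\,O_{x-1}d_t=-c_xE_t$. Sum over $t$.
\end{proof}

\subsection{Absence of poles}
In this subsection $\zeta$ is a complex root of unity such that $\zeta^2$ has
order $\ell\ge2$. Then $[k]$, for $k\ge1$, vanishes at $q=\zeta$ exactly when
$\ell\mid k$, and the zero is simple. Following \cite{GW93}, call a scalar or a
morphism \emph{evaluable} if none of its coefficients has a pole at $q=\zeta$.
Sums, composites, tensor products and flips of evaluable morphisms are evaluable.
Note that $[x-m]/[x]$ is evaluable when $\ell$ divides both $x$ and $m$.

\begin{lem}\label{central}
If $L\mid\ell$, then $\Pi_{n,L}$ is evaluable.
\end{lem}

\begin{proof}
Among the endpoints of paths of length $n$, let $X$ consist of those congruent to
$\pm(n+1)$ modulo $2L$, and $Y$ of the others. For $x\in X$ and $y\in Y$, the
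numbers $x\pm y$ are even and not divisible by $2L$, hence not by $2\ell$. So
\[
c_x-c_y=q^{-x}(q^{x+y}-1)(q^{x-y}-1)
\]
does not vanish at $\zeta$. The lemma now follows from Lemma \ref{loop} and the
identity
\[
1_n-\Pi_{n,L}=\prod_{x\in X}\Bigl(1_n-\prod_{y\in Y}\frac{Z_n-c_y}{c_x-c_y}\Bigr).
\]
To check the identity, observe that both sides kill $z^n_x$ for $x\in X$ and fix
$z^n_y$ for $y\in Y$.
\end{proof}

\begin{lem}\label{critical}
If $x\le\ell$ or $\ell\mid x$, then $\JW_{x-1}$ is evaluable.
\end{lem}

\begin{proof}
For $x\le\ell$ this is clear from \eqref{wenzl}. Suppose that $\ell\mid x$ and
that $\JW_{x-1}$ is evaluable. Apply Lemma \ref{straight} to $t=(1,2,\dots,x)$
with $L=m=\ell$. It gives
\[
\JW_{x+\ell-1}=\Pi_{x+\ell-1,\ell}\,(\JW_{x-1}\otimes1_\ell)-E_{t^{-\ell}}.
\]
The first term on the right is evaluable by Lemma \ref{central}. The second is
zero if $x=\ell$, and otherwise it is evaluable by \eqref{run}, since
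$d_t=\JW_{x-1}$ and $\lambda_t=1$. We conclude by induction.
\end{proof}

\begin{prop}\label{nopole}
If $\ell$ is a power of $p$, then $P_n$ is evaluable for all $n$.
\end{prop}

\begin{proof}
We use induction on $n$.

\emph{Case 1: $\ell\mid n+1$.} Then $\ell$ divides all of $m_0,\dots,m_r$, so every
run of a path $t\in\PC_n$ ends at a multiple of $\ell$. By \eqref{run} and Lemma
\ref{critical}, both $d_t$ and $\lambda_t$ are evaluable. Hence so is each summand
$E_t$ of $P_n$.

\emph{Case 2: $\ell\nmid n+1$.} Let $L$ be the least power of $p$ that does not
divide $n+1$. Then $L$ divides $\ell$ and $m_0,\dots,m_{r-1}$, while $m_r<L$. If
$n$ is a $p$-Adam, then $n+1<\ell$ and $P_n=\JW_n$ is evaluable by Lemma
\ref{critical}. Otherwise let $f=f[n]$ and $m=m_r$. Each $t\in\PC_f$ ends at a
number $m_0\pm\dots\pm m_{r-1}$, which is divisible by $L$ and congruent to $f+1$
modulo $2L$. Summing Lemma \ref{straight} over $\PC_f$, we obtain
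\[
P_n=\Pi_{n,L}\,(P_f\otimes1_m).
\]
This is evaluable by Lemma \ref{central} and the induction hypothesis.
\end{proof}

\subsection{Back to \texorpdfstring{$q=1$}{q=1}}

\begin{lem}\label{cyclo}
Suppose that $g\in R$ has no pole at any $\zeta\in\mathbb{C}$ such that $\zeta^2$
has order $p^j$ with $j\ge1$. Then $g(1)\in\Zp$.
\end{lem}

\begin{proof}
We have $[k]=q^{1-k}\prod_{1<\ell\mid k}\Phi_\ell(q^2)$, where $\Phi_\ell$ is the
$\ell$-th cyclotomic polynomial. So we can write $g=a/(bc)$ with $a\in\ZB[q]$,
where $c$ is a product of factors $\Phi_{p^j}(q^2)$ with $j\ge1$, and $b$ is a
power of $q$ times a product of factors $\Phi_\ell(q^2)$ with $\ell>1$ not a power
of $p$. The function $bg=a/c$ has no pole at any root of $c$, so it is a
polynomial. It lies in $\ZB[q]$ because $c$ is monic. Thus $b(1)g(1)\in\ZB$.

For $\ell>1$, the value $\Phi_\ell(1)$ is $p'$ if $\ell$ is a power of a prime
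$p'$, and is $1$ otherwise. Hence $p\nmid b(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The element ${}^p\JW_n^{\QB}$ is the value of $P_n$ at $q=1$. It is an idempotent
by Proposition \ref{sum}. Its coefficients lie in $\Zp$ by Proposition
\ref{nopole} and Lemma \ref{cyclo}. \qed

\section{The indecomposable objects}\label{indec}

\subsection{Two partial traces}
From now on $q=1$, and we keep the names $E_t$, $z^n_x$ and $P_n$ for the
specialised elements. Call an element of $TL_n(2)$ \emph{integral} if its
coefficients lie in $\Zp$. Products and partial traces of integral elements are
integral.

Let $t$ end at $x$. From \eqref{run} and $\tr(e_{x-1})=1_{x-1}$ we get
$\tr(E_{t^{-1}})=-\frac{x-1}{x}E_t$. Subtracting this from
$\tr(E_t\otimes1_1)=-2E_t$ gives $\tr(E_{t^{+1}})=-\frac{x+1}{x}E_t$. By induction
$E_t\ne0$ for every path $t$, and
\begin{equation}\label{trace}
\tr^m(E_{t^{\pm m}})=(-1)^m\,\frac{x\pm m}{x}\,E_t\qquad(m<x).
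\end{equation}

\begin{lem}\label{congruent}
Let $a=\sum_{u\in\PC_n}a_uE_u$ be integral, with $a_u\in\QB$. Then the $a_u$ lie
in $\Zp$ and are all congruent modulo $p$.
\end{lem}

\begin{proof}
Each $a_u$ is a rational eigenvalue of left multiplication by $a$. This operator
has a matrix over $\Zp$, so $a_u\in\Zp$.

We prove the congruences by induction on $n$. For a $p$-Adam there is only one
path. Otherwise let $f=f[n]$ and $m=n-f$, and let $L$ be the least power of $p$
not dividing $n+1$. For $t\in\PC_f$ write $x=t_f$ and $a_t^\pm=a_{t^{\pm m}}$.
Recall that $L\mid x$ and $m<L$. By \eqref{trace},
\[
(-1)^m\tr^m(a)=\sum_{t\in\PC_f}
\Bigl(a_t^++a_t^-+\frac mx\,(a_t^+-a_t^-)\Bigr)E_t.
\]
This element is integral, so the numbers in brackets lie in $\Zp$ by the first
paragraph. Therefore
\begin{equation}\label{siblings}
a_t^+-a_t^-\in\tfrac xm\,\Zp\subseteq p\,\Zp.
\end{equation}

To compare different $t$, let $U=1_{f-m}\otimes\cup_m\cap_m$, so that
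$\tr^m(U)=1_f$. The last run of $t\in\PC_f$ has length at least $L-1\ge m$. Hence
$y=t_{f-m}$ is one of the two numbers $x\pm m$. By Lemma \ref{basic}(3),
\[
(E_t\otimes1_m)\,U=(E_t\otimes1_m)(1_{f-m}\otimes\cup_m)\,z^{f-m}_y\,
(1_{f-m}\otimes\cap_m),
\]
and this has type $y$. By Lemma \ref{basic}(1) and (2) we have
$E_{t^{\pm m}}=z^n_{x\pm m}(E_t\otimes1_m)$. So $E_{t^{\pm m}}U$ equals
$(E_t\otimes1_m)U$ for one sign and vanishes for the other. It follows that
\[
\tr^m(aU)=\sum_{t\in\PC_f}b_tE_t\qquad\text{with }b_t\in\{a_t^+,a_t^-\}.
\]
This element is integral too, so by induction the $b_t$ are all congruent modulo
$p$. Together with \eqref{siblings}, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{primitive}}
One summand of $P_n$ is $\JW_n$, and the others factor through fewer than $n$
strands. So $1_n$ has coefficient $1$.

The algebra in the theorem is spanned by the reductions of the integral elements
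$a=P_nDP_n$, where $D$ is a matching. The paths in $\PC_n$ have distinct
endpoints, so \eqref{schur} shows that $a=\sum_{u\in\PC_n}a_uE_u$ for some
$a_u\in\QB$. In particular these elements commute with each other, and
$\prod_u(a-a_uP_n)=0$. By Lemma \ref{congruent}, the reduction of $a$ is then a
scalar multiple of ${}^p\JW_n$ plus a nilpotent element. A non-zero commutative
algebra spanned by its unit and by nilpotent elements is local. \qed

\subsection{Tilting modules and the Hecke category}\label{dictionary}
It remains to translate Theorem \ref{primitive} into the two settings of
\cite{BLS}.

Let $\Bbbk=\ol{\FM_p}$ and $V=\Bbbk^2$. The algebra $TL_n(2)_\Bbbk$ acts on
$V^{\otimes n}$, with $1_n+e_i$ exchanging the factors $i$ and $i+1$. The
permutations span $\End_{\mathrm{SL}_2(\Bbbk)}(V^{\otimes n})$ \cite{DP}, so
$TL_n(2)_\Bbbk$ maps onto this algebra. Each $e_i$ kills the highest weight
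vector. By Theorem \ref{primitive}, the image of ${}^p\JW_n$ is an indecomposable
summand of $V^{\otimes n}$ containing that vector. In other words, \emph{it is the
tilting module $T(n)$}.

Now consider the Hecke category \cite{EW} of type $\tilde A_1$ over $\FM_p$, for
a realization with off-diagonal Cartan entries $-2$ (under the standing
assumptions of \cite{EW}). Let $\ul w$ be a reduced expression of length $n+1$.
Elias' functor identifies $TL_n(2)_{\FM_p}$ with the algebra of degree zero
endomorphisms of the Bott-Samelson object $\ul w$, and it sends each matching
other than $1_n$ to a map factoring through a shorter expression (\cite{Eli},
\cite[Section 3]{EL}). The category is Krull-Schmidt, and ${}^pB_w$ is the unique
indecomposable summand of $\ul w$ that does not occur, up to shift, in a shorter
expression \cite[Section 6]{EW}. By Theorem \ref{primitive}, the image of
$1_n-{}^p\JW_n$ is a summand of a sum of shorter expressions, and the image of
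${}^p\JW_n$ is indecomposable. So \emph{the image of ${}^p\JW_n$ is ${}^pB_w$}.

\begin{rem}
The image of $P_n$ on $(\Zp^2)^{\otimes n}$ is a direct summand with free weight
spaces, so it has the same character over $\Bbbk$ as over $\QB$. Over $\QB$, the
image of $E_t$ is isomorphic to that of $\JW_{t_n-1}$, which is a symmetric
power. We thus recover the formula
\[
\operatorname{ch}T(n)=\sum_{x\in\supp_p(n)}\operatorname{ch}S^{x-1}V
\]
of \cite{Don,EH}, on which the proofs in \cite{BLS,STWZ} are based.
\end{rem}

\end{document}
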